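\documentclass[reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short proof of the sharpness of IDS H\"older exponents]{A short proof of the sharpness of the acceleration-dependent H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ye and You showed that, for every $k\geqslant1$ and every Diophantine frequency, some real even
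trigonometric polynomial potential of degree $k$ has a supercritical outer spectral edge of
acceleration $k$ at which the integrated density of states has exact local H\"older exponent
$1/(2k)$. We give an elementary proof of this theorem that needs no KAM iteration, Aubry duality or
rotation numbers. One application of the contraction principle, combined with Liouville's theorem,
produces a potential whose Schr\"odinger operator is congruent to the diagonal operator with
sampling function $(2\sin\pi\theta)^{2k}$. The position of the edge and both bounds for the density
of states follow from this congruence. The proof applies to every frequency with
$\beta(\alpha)<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $\alpha$ be irrational and let $v$ be a real analytic function on $\T=\R/\Z$. The operators
\begin{equation}\label{e:op}
  (H_{v,\theta}\varphi)_{n}=\varphi_{n+1}+\varphi_{n-1}+v(\theta+n\alpha)\varphi_{n},
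  \qquad \varphi\in\ell^{2}(\Z),
\end{equation}
have a common spectrum $\Sigma_{v}$, and their integrated density of states (IDS) is
\[
  N_{v}(E)=\int_{\T}\langle\delta_{0},\mathbf{1}_{(-\infty,E]}(H_{v,\theta})\delta_{0}\rangle\dd\theta .
\]
For real $E$ and for $\eta$ within the width of analyticity of $v$, put
\[
  S_{E}^{v}=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix},\qquad
  L_{\eta}^{v}(E)=\lim_{n\to\infty}\frac1n\int_{\T+i\eta}
  \log\bigl\|S_{E}^{v}(\theta+(n-1)\alpha)\cdots S_{E}^{v}(\theta)\bigr\|\dd\theta .
\]
This complexified Lyapunov exponent is an even convex function of $\eta$. Its right derivative at
$\eta=0$, divided by $2\pi$, is Avila's acceleration $\omega^{v}(E)$, which is always an integer
\cite{Avila}. The spectral energies with $L_{0}^{v}(E)>0$ are the supercritical ones.

At a Diophantine frequency and small coupling, the IDS is $1/2$-H\"older, by the work of Hadj Amor
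\cite{HA} and Avila--Jitomirskaya \cite{AJ}. Square-root behavior at gap edges shows that $1/2$ is
optimal there; see Puig \cite{Puig}. For positive Lyapunov exponents, Goldstein--Schlag
\cite{GS01,GS08} proved H\"older continuity at strongly Diophantine frequencies, with any exponent
less than $1/(2k)$ if $v$ is a trigonometric polynomial of degree $k$. You \cite{You} conjectured
that the correct exponent is $1/(2\omega^{v}(E))$, and Han--Schlag \cite{HS1,HS2} reached every
smaller exponent at all Diophantine frequencies.

Ye--You \cite{YY} recently proved that $1/(2\omega^{v}(E))$ cannot be improved, whatever the value
of the acceleration. The energies that show this are rare. Indeed, Ge--Jitomirskaya \cite{GJ} have
since proved that, at a Diophantine frequency, the IDS is pointwise Lipschitz at all supercritical
energies outside a set of Hausdorff dimension zero. A different degenerate edge, which splits into
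several square-root branches, is studied by Li--Wang--Wang--Zhou \cite{LWWZ}. The purpose of this
paper is to give a short proof of the theorem of Ye and You.

\subsection{Main result and proof strategy}

For $E_{0}\in\Sigma_{v}$, let $d^{-}(N_{v},E_{0})$ and $d^{+}(N_{v},E_{0})$ be the lower and upper
limits, as $r\downarrow0$, of
\[
  \frac{\log\bigl(N_{v}(E_{0}+r)-N_{v}(E_{0}-r)\bigr)}{\log(2r)} .
\]
Our only assumption on the frequency is that, for some $0<\kappa\leqslant1$,
\begin{equation}\label{e:arith}
  |e^{2\pi in\alpha}-1|\geqslant\kappa^{n},\qquad n\geqslant1 .
\end{equation}
Equivalently, $\beta(\alpha)=\limsup_{n\to\infty}n^{-1}\log|e^{2\pi in\alpha}-1|^{-1}$ is finite.
The Diophantine condition $|e^{2\pi in\alpha}-1|\geqslant\gamma|n|^{-\tau}$, with
$0<\gamma\leqslant1$ and $\tau>0$, implies \eqref{e:arith} with $\kappa=\gamma e^{-\tau}$.

\begin{theorem}\label{t:main}
Let $k\geqslant1$ be an integer and let $\alpha$ satisfy \eqref{e:arith}. Then there is a real even
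trigonometric polynomial $v$ of degree $k$ for which the energy $E_{0}=\min\Sigma_{v}$ satisfies
\[
  L_{0}^{v}(E_{0})>0,\qquad \omega^{v}(E_{0})=k,\qquad
  d^{-}(N_{v},E_{0})=d^{+}(N_{v},E_{0})=\frac1{2k}.
\]
\end{theorem}

For Diophantine $\alpha$ this is \cite[Theorem~1.1]{YY}, and the proof given there is the only
earlier one that we know. It passes to the $2k$-dimensional Aubry dual cocycle and reduces it to a
unipotent matrix by a transversality argument and a KAM scheme with parameters. The acceleration is
then obtained from the multiplicative Jensen formula \cite{GJYZ}. The IDS is estimated through
symplectic normal forms at nearby energies, block diagonalization and fibered rotation numbers.

We keep the starting point of \cite{YY}: the potential is $v=\lambda V$, where $\lambda$ is large
and $V$ is obtained by correcting the $k$ lower cosine coefficients of
\[
  W(\theta)=(2\sin\pi\theta)^{2k}.
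\]
The rest of the argument is different. It concerns only the operator \eqref{e:op} at energy zero.
With $\eps=-1/\lambda$, we solve the scalar equation
\begin{equation}\label{e:TQ}
  V(\theta)J(\theta)=W(\theta)J(\theta-\alpha)+\eps^{2}\frac{J(\theta+\alpha)}{W(\theta+\alpha)}
\end{equation}
for both $V$ and $J$. Away from the real axis, this equation triangularizes the Schr\"odinger
cocycle with diagonal entries $(W/\eps)^{\pm1}$, which gives the Lyapunov exponent and the
acceleration. We seek $J$ as a series of partial fractions with poles at
$-\alpha,-2\alpha,\ldots$, and we impose a reflection symmetry that expresses the principal part at
$-n\alpha$ through the Taylor coefficients at $n\alpha$ and at $0$. Since the poles are fixed in
advance, the small divisors do not depend on the unknowns. They cost a factor $C^{n}$ in the $n$th
equation, which also carries a factor $\eps^{n}$. The system is therefore a contraction on a single
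Banach space, and Liouville's theorem shows that its solution satisfies \eqref{e:TQ}.

The same construction yields a vector $u(\theta)$, uniformly close to $\delta_{0}$, with
$H_{v,\theta}u(\theta)=O(\theta^{2k})$. Using its translates as a basis, we obtain
\[
  H_{v,\theta}=\lambda\,Q_{\theta}^{*}\operatorname{diag}\bigl(W(\theta+n\alpha)\bigr)Q_{\theta},
  \qquad \|Q_{\theta}-I\|\leqslant C\lambda^{-1}.
\]
Thus $H_{v,\theta}\geqslant0$, and a min-max argument compares $N_{v}$ from both sides with the
distribution function of $\lambda W$.

Several ideas are borrowed from other subjects. Equation \eqref{e:TQ} is a form of Baxter's equation
for the $q$-Toda chain. For the Toda chain, meromorphic solutions of Baxter's equation go back to
Gutzwiller \cite{Gu} and Pasquier--Gaudin \cite{PG}. The idea of prescribing the zeros of the
Wronskian and recovering the polynomial afterwards is found in Kozlowski--Teschner \cite{KT},
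following Nekrasov--Shatashvili \cite{NS}. Babelon--Kozlowski--Pasquier \cite{BKP} carried it out
for trigonometric polynomials by nonlinear integral equations, in the case of nonreal $\alpha$,
where there are no small divisors. Our verification of \eqref{e:TQ} imitates the uniqueness argument
for Baker--Akhiezer functions \cite{Kr}. Three further classical devices are credited where they
occur. None of these works is needed to check the proof: apart from textbook analysis, we use only
the convexity of $\eta\mapsto L_{\eta}^{v}(E)$, a standard consequence of subharmonicity.

Section~2 states a quantitative form of Theorem~\ref{t:main} and proves two elementary lemmas.
In Section~3 we construct the potential and find its complexified Lyapunov exponent. Section~4
contains the factorization and concludes the proof.

\section{Preliminaries and the quantitative statement}

From now on, $k$ and $\alpha$ are fixed and \eqref{e:arith} holds. All constants depend only on $k$
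and $\kappa$, and the value of $C$ may differ between occurrences. We write
$z=e^{2\pi i\theta}$ and $\check f(\theta)=f(-\theta)$.

\subsection{The reference potential}

The function $W$ is even, and
\begin{equation}\label{e:W}
  W(\theta)=(-z)^{-k}(z-1)^{2k}.
\end{equation}
Its distribution function $\bar N(E)=\operatorname{Leb}\{\theta\in\T:W(\theta)\leqslant E\}$ is
given by
\begin{equation}\label{e:Nbar}
  \bar N(E)=\frac2\pi\arcsin\frac{E^{1/(2k)}}{2},\qquad 0\leqslant E\leqslant4^{k}.
\end{equation}

\begin{theorem}\label{t:quant}
There are constants $\lambda_{0}>1$ and $C>0$ with the following property. For each
$\lambda\geqslant\lambda_{0}$ there is a real even trigonometric polynomial $V$, with
$\deg(V-W)<k$ and $\|V-W\|_{C^{0}}\leqslant C\lambda^{-2}$, such that $v=\lambda V$ satisfies
$\min\Sigma_{v}=0$,
\begin{equation}\label{e:LE}
  L_{\eta}^{v}(0)=\log\lambda+2\pi k|\eta|,\qquad \eta\in\R,
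\end{equation}
and, with $\sigma=1+C\lambda^{-1}$,
\begin{equation}\label{e:IDS}
  \bar N(E/\sigma)\leqslant N_{v}(\lambda E)\leqslant\bar N(\sigma E),\qquad E\geqslant0 .
\end{equation}
\end{theorem}

\subsection{Jets and small divisors}\label{s:jets}

For functions holomorphic near $\theta=0$, write $f\equiv g$ if $f-g=O(\theta^{2k})$, and set
\[
  \|f\|_{*}=\sum_{j=0}^{2k-1}\frac{|f^{(j)}(0)|}{j!}.
\]
This seminorm is submultiplicative and invariant under reflection. It vanishes exactly when
$f\equiv0$. By \eqref{e:W}, a trigonometric polynomial $f\equiv0$ of degree at most $d$ is the
product of $W$ and a trigonometric polynomial of degree at most $d-k$. Consider the
$2k$-dimensional space
\[
  \cT=\operatorname{span}_{\mathbb{C}}\bigl(\{\cos2\pi j\theta:0\leqslant j<k\}
  \cup\{\sin2\pi j\theta:1\leqslant j\leqslant k\}\bigr).
\]
Since $W\notin\cT$, the only $f\in\cT$ with $f\equiv0$ is $f=0$. By counting dimensions, every $f$
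holomorphic near zero has a unique representative $[f]\in\cT$ with $[f]\equiv f$. By uniqueness,
$[f]$ is real if $f$ is real for real $\theta$. With the product $[fg]$ and the norm
$\|\cdot\|_{*}$, the space $\cT$ is a commutative Banach algebra with unit. Note that its even
elements have degree less than $k$.

Define $P_{n}$ for all $n\in\Z$ by $P_{0}=1$ and $P_{n}(\theta)=W(\theta+n\alpha)P_{n-1}(\theta)$.
Since $W$ is even,
\begin{equation}\label{e:P}
  P_{n}(\theta)=\prod_{j=1}^{n}W(\theta+j\alpha),\qquad
  P_{-n}=\frac1{W\check P_{n-1}},\qquad n\geqslant1 .
\end{equation}
The next lemma contains all the small-divisor estimates that we need. The generating function in
its proof is that of Hardy--Littlewood \cite{HL}.

\begin{lemma}\label{l:div}
There is a constant $M\geqslant1$ such that, for all $n\geqslant1$ and $a\in\cT$,
\[
  \|1/P_{n}\|_{*}\leqslant M^{n},\qquad
  \bigl\|(a/W)(\cdot+n\alpha)\bigr\|_{*}\leqslant M^{n}\|a\|_{*}.
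\]
\end{lemma}

\begin{proof}
Put $q=e^{2\pi i\alpha}$. By \eqref{e:arith}, the function
\[
  g(x)=\exp\sum_{m=1}^{\infty}\frac{x^{m}}{m(1-q^{m})}
\]
is holomorphic for $|x|<\kappa$ and bounded by $2$ for $|x|\leqslant\kappa/2$. It satisfies
$g(qx)=(1-x)g(x)$, so its $n$th Taylor coefficient is $\prod_{j=1}^{n}(1-q^{j})^{-1}$. Cauchy's
estimate gives
\[
  \prod_{j=1}^{n}|1-q^{j}|^{-1}\leqslant2(2/\kappa)^{n}.
\]
On the disk $|\theta|\leqslant\kappa^{n}/20$ we have $|z-1|\leqslant\kappa^{n}/2$. Hence
$|z|\leqslant2$ and $|zq^{j}-1|\geqslant|q^{j}-1|/2$ for $1\leqslant j\leqslant n$, and \eqref{e:W}
yields
\[
  |W(\theta+j\alpha)|\geqslant8^{-k}|1-q^{j}|^{2k},\qquad 1\leqslant j\leqslant n .
\]
On this disk, the two functions in the statement are therefore bounded by $C^{n}$ and
$C^{n}\|a\|_{*}$, respectively. Passing to the first $2k$ Taylor coefficients by Cauchy's estimate
costs a further factor of at most $2k(20\kappa^{-n})^{2k}$.
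\end{proof}

\subsection{The IDS under congruence}

A uniformly bounded, weakly measurable family $A=(A_{\theta})_{\theta\in\T}$ of operators on
$\ell^{2}(\Z)$ is \emph{covariant} if its matrix entries satisfy
$A_{\theta}(m+1,n+1)=A_{\theta+\alpha}(m,n)$. Put $\|A\|=\sup_{\theta}\|A_{\theta}\|$. Covariant
families are closed under sums, products, adjoints and bounded strong limits of sequences. Hence
the spectral projections of a self-adjoint covariant family are covariant. The positive functional
$\tr A=\int_{\T}A_{\theta}(0,0)\dd\theta$ satisfies
\begin{equation}\label{e:trace}
  \tr(A^{*}A)=\sum_{n}\int_{\T}|A_{\theta}(n,0)|^{2}\dd\theta
  =\sum_{n}\int_{\T}|A_{\theta+n\alpha}(0,-n)|^{2}\dd\theta=\tr(AA^{*}).
\end{equation}
For self-adjoint $A$, let $N(A;E)=\tr\mathbf{1}_{(-\infty,E]}(A)$. The following form of the min-max
principle is familiar from the theory of von Neumann algebras; compare \cite{FK,GrS}.

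\begin{lemma}\label{l:minmax}
Let $D\geqslant0$ and $Q$ be covariant. Suppose that every $Q_{\theta}$ is invertible, with
$\|Q_{\theta}^{-1}\|^{2}\leqslant\sigma$. Then $N(Q^{*}DQ;E)\leqslant N(D;\sigma E)$ for all
$E\geqslant0$.
\end{lemma}

\begin{proof}
Set $\Pi=\mathbf{1}_{[0,E]}(Q^{*}DQ)$, $\Pi'=\mathbf{1}_{[0,\sigma E]}(D)$ and $A=\Pi'Q\Pi$. If, at
some phase, a nonzero vector $\varphi$ in the range of $\Pi$ satisfied $\Pi'Q\varphi=0$, we would
have
\[
  E\|\varphi\|^{2}\geqslant\langle Q\varphi,DQ\varphi\rangle
  >\sigma E\|Q\varphi\|^{2}\geqslant E\|\varphi\|^{2}.
\]
Thus $\ker A=\ker\Pi$. The partial isometry $U$ in the polar decomposition of $A$ is covariant,
being the strong limit of $A(A^{*}A+1/j)^{-1/2}$. It satisfies $U^{*}U=\Pi$ and
$UU^{*}\leqslant\Pi'$, so \eqref{e:trace} gives $\tr\Pi\leqslant\tr\Pi'$.
\end{proof}

\section{Construction at zero energy}

In this section we construct the potential, together with a solution of \eqref{e:TQ} and an
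approximate null vector.

\begin{proposition}\label{p:main}
There is a constant $\eps_{0}>0$ such that the following holds for real $\eps$ with
$|\eps|<\eps_{0}$. There exist real polynomials $u_{n}\in\cT$, $n\in\Z$, with
\begin{equation}\label{e:u}
  u_{0}=1,\qquad u_{-n}=\check u_{n},\qquad \sum_{n\ne0}\|u_{n}\|_{C^{0}}\leqslant C|\eps|,
\end{equation}
such that the potential
\begin{equation}\label{e:V}
  V=W+\eps(u_{1}+u_{-1})
\end{equation}
has the following properties.
\begin{enumerate}
\item For every $n\in\Z$, the residual $r_{n}=V(\cdot+n\alpha)u_{n}-\eps(u_{n+1}+u_{n-1})$
satisfies $r_{n}\equiv0$.
\item Equation \eqref{e:TQ} has a $1$-periodic holomorphic solution $J$ in the half-plane
$\operatorname{Im}\theta>0$ that is not identically zero.
\end{enumerate}
\end{proposition}

The unknown will be a sequence $b=(b_{m})_{m\geqslant1}$ in the Banach space $\ell^{\infty}(\cT)$,
with norm $\|b\|=\sup_{m}\|b_{m}\|_{*}$. Take $\eps_{0}=1/(64M^{3})$ and allow $\eps$ to be complex.
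For $|\eps|<\eps_{0}$ and $\|b\|<1$, set
\begin{equation}\label{e:J}
  J(\theta)=1+\sum_{m=1}^{\infty}\eps^{m}\frac{b_{m}(\theta+m\alpha)}{W(\theta+m\alpha)}.
\end{equation}
The series converges locally uniformly for $\operatorname{Im}\theta>0$, and
$|J(i)-1|\leqslant C|\eps|$. After decreasing $\eps_{0}$, we have $J(i)\ne0$.

We do not regard $J$ as a function near the real axis, where the points $-m\alpha$ are dense
modulo one. However, no term of \eqref{e:J} has a pole at $n\alpha$ when $n\geqslant0$, and we can
add the jets of the terms there:
\[
  J_{n}=1+\sum_{m=1}^{\infty}\eps^{m}\bigl[(b_{m}/W)(\cdot+(m+n)\alpha)\bigr]\in\cT,
  \qquad n\geqslant0 .
\]
Lemma~\ref{l:div} gives
$\|J_{n}-1\|_{*}\leqslant M^{n}\sum_{m\geqslant1}(M|\eps|)^{m}\leqslant M^{n}/2$. In particular,
$\|J_{n}\|_{*}\leqslant2M^{n}$, and $J_{0}$ is invertible in $\cT$ with
$\|1/J_{0}\|_{*}\leqslant2$. Define
\begin{equation}\label{e:Phi}
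  u_{n}=\eps^{n}\Bigl[\frac{J_{n}}{P_{n}J_{0}}\Bigr]\quad(n\geqslant0),\qquad
  \Phi_{n}(\eps,b)=\Bigl[\frac{J_{0}\,\check u_{n}}{\check P_{n-1}}\Bigr]\quad(n\geqslant1).
\end{equation}
Another application of Lemma~\ref{l:div} shows that
\begin{equation}\label{e:bounds}
  \|u_{n}\|_{*}\leqslant4(M^{2}|\eps|)^{n},\qquad
  \|\Phi_{n}(\eps,b)\|_{*}\leqslant8(M^{3}|\eps|)^{n}.
\end{equation}
The map $\Phi=(\Phi_{n})_{n\geqslant1}$ is chosen so that, at a fixed point, the formula for
$u_{n}$ continued to the index $-n$ returns $\check u_{n}$; see \eqref{e:glue} below.

\begin{lemma}\label{l:fix}
For $|\eps|<\eps_{0}$, the equation $b=\Phi(\eps,b)$ has a solution with $\|b\|\leqslant1/2$ that
is holomorphic in $\eps$ and consists of real polynomials when $\eps$ is real.
\end{lemma}

\begin{proof}
Each $\Phi_{n}$ is holomorphic on $\{|\eps|<\eps_{0},\ \|b\|<1\}$. By \eqref{e:bounds}, $\Phi$ is
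the uniform limit of its finite truncations, so it is holomorphic with values in
$\ell^{\infty}(\cT)$, and $\|\Phi\|\leqslant1/8$. Cauchy's estimate gives
$\|\partial_{b}\Phi\|\leqslant1/4$ for $\|b\|\leqslant1/2$. Thus $\Phi(\eps,\cdot)$ is a contraction
of this closed ball into itself. The iterates starting at $b=0$ are holomorphic in $\eps$, are real
for real $\eps$, and converge uniformly in $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Take $b$ from Lemma~\ref{l:fix}. Define $u_{n}$ for $n\geqslant0$ by \eqref{e:Phi}, put
$u_{-n}=\check u_{n}$, and define $V$ by \eqref{e:V}. Then \eqref{e:u} follows from
\eqref{e:bounds}, since all norms on $\cT$ are equivalent. The polynomial $V-W$ is an even element
of $\cT$, so its degree is less than $k$. The definition of $V$ and its evenness give
\begin{equation}\label{e:sym}
  r_{0}=W\equiv0,\qquad r_{-n}=\check r_{n}.
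\end{equation}
Let
\begin{equation}\label{e:F}
  F(\theta)=V(\theta)J(\theta)-W(\theta)J(\theta-\alpha)
  -\eps^{2}\frac{J(\theta+\alpha)}{W(\theta+\alpha)}.
\end{equation}
We must show that $[r_{n}]=0$ for all $n$ and that $F(\theta)=0$ for $\operatorname{Im}\theta>0$.
These quantities are holomorphic in the disk $|\eps|<\eps_{0}$, so it suffices to show that their
Taylor series in $\eps$ vanish.

For the rest of the proof, we therefore replace every object by its Taylor series in $\eps$. We
compute with formal series $\sum_{j\geqslant j_{0}}\eps^{j}f_{j}$, $j_{0}\in\Z$, whose coefficients
are rational functions of $z$. Those whose coefficients are all holomorphic at $\theta=0$ form a
subring, on which $\equiv$ is understood coefficientwise and respects sums and products.

Only the terms with $m\leqslant j$ contribute to the coefficient of $\eps^{j}$ in \eqref{e:J}.
Hence each coefficient of $J$ is a rational function of $z$. It is finite at $z=0$ and $z=\infty$,
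because $\deg b_{m}\leqslant k$, and its poles lie among the points $\theta=-m\alpha$,
$m\geqslant1$. Since $J=1+O(\eps)$, both $J$ and $1/J$ belong to the subring above. Moreover,
\begin{equation}\label{e:Jjets}
  J(\cdot+n\alpha)\equiv J_{n}\quad(n\geqslant0),\qquad
  W\,J(\cdot-n\alpha)\equiv\eps^{n}b_{n}\quad(n\geqslant1).
\end{equation}
The second relation holds because $W\equiv0$ and only the term $m=n$ of \eqref{e:J} can be singular
at $-n\alpha$.

We claim that
\begin{equation}\label{e:glue}
  u_{n}\equiv\eps^{n}\frac{J(\cdot+n\alpha)}{P_{n}J}\qquad\text{for all }n\in\Z .
\end{equation}
For $n\geqslant0$ this follows from \eqref{e:Phi} and \eqref{e:Jjets}. At a negative index $-n$,
we use \eqref{e:P}, \eqref{e:Jjets} and the fixed-point equation $b_{n}=\Phi_{n}(\eps,b)$:
\[
  \eps^{-n}\frac{J(\cdot-n\alpha)}{P_{-n}J}
  =\frac{\check P_{n-1}}{J}\,\eps^{-n}W\,J(\cdot-n\alpha)
  \equiv\frac{\check P_{n-1}b_{n}}{J_{0}}\equiv\check u_{n}=u_{-n}.
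\]
This proves the claim. Substituting \eqref{e:glue} into the definition of $r_{n}$ and using the
recursion for $P_{n}$, we find
\begin{equation}\label{e:rF}
  r_{n}\equiv\eps^{n}\frac{F(\cdot+n\alpha)}{P_{n}J},\qquad n\in\Z .
\end{equation}
The two relations in \eqref{e:sym} now become
\begin{equation}\label{e:Fsym}
  F\equiv0,\qquad
  \frac{P_{n-1}(-\theta)}{J(\theta)}\,W(\theta)F(\theta-n\alpha)
  \equiv\eps^{2n}\frac{F(n\alpha-\theta)}{P_{n}(-\theta)J(-\theta)}\quad(n\geqslant1).
\end{equation}

Suppose that $F$ is not the zero series, and let $\eps^{p}f$ be its first nonzero term. By
\eqref{e:F}, the poles of $f/W$ in $\mathbb{C}/\Z$ lie among the points $-n\alpha$, $n\geqslant0$.
Taking the coefficient of $\eps^{p}$ in \eqref{e:Fsym} and using $P_{n-1}(0)\ne0$, we obtain
\[
  f(\theta)=O(\theta^{2k}),\qquad W(\theta)f(\theta-n\alpha)=O(\theta^{2k})\quad(n\geqslant1).
\]
Since $W$ vanishes to order exactly $2k$ at zero, none of these points is a pole of $f/W$. Finally,
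\[
  \frac{F(\theta)}{W(\theta)}=\frac{V(\theta)-W(\theta)}{W(\theta)}J(\theta)
  +\bigl(J(\theta)-J(\theta-\alpha)\bigr)
  -\frac{\eps^{2}J(\theta+\alpha)}{W(\theta)W(\theta+\alpha)}.
\]
Every coefficient of each of the three terms vanishes at $z=0$ and $z=\infty$. Indeed,
$\deg(V-W)<k$, the coefficients of $J$ are finite at these two points, and the shift by $\alpha$
fixes both points. Thus $f/W$ is a rational function with no poles on the Riemann sphere, and it
vanishes at $z=0$. By Liouville's theorem $f=0$, a contradiction.

Hence $F$ is the zero series, which proves (2). Assertion (1) follows from \eqref{e:rF}.
\end{proof}

\begin{corollary}\label{c:LE}
Let $\lambda>1/\eps_{0}$, and let $V$ be given by Proposition~\ref{p:main} with $\eps=-1/\lambda$.
Then $v=\lambda V$ satisfies \eqref{e:LE}.
\end{corollary}

\begin{proof}
For all but countably many $\eta>0$, the function $J$ has no zero on $\T+i\eta$. On such a circle,
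\[
  G(\theta)=\begin{pmatrix}J(\theta)&0\\ \eps^{-1}W(\theta)J(\theta-\alpha)&1/J(\theta)\end{pmatrix}
\]
is continuous and has determinant one. Since $-v=V/\eps$, equation \eqref{e:TQ} says that
$S_{0}^{v}(\theta)$ maps the first column of $G(\theta)$ to $\eps/W(\theta+\alpha)$ times the first
column of $G(\theta+\alpha)$. Therefore
\[
  G(\theta+\alpha)^{-1}S_{0}^{v}(\theta)G(\theta)
  =\begin{pmatrix}\eps/W(\theta+\alpha)&*\\0&W(\theta+\alpha)/\eps\end{pmatrix}.
\]
Birkhoff averages of continuous functions converge uniformly for an irrational rotation, so the
Lyapunov exponent of this triangular cocycle is the larger of the logarithmic means of its diagonal
entries. By \eqref{e:W} and the mean value property of $\log|z-1|$ in the unit disk,
\[
  \int_{\T+i\eta}\log|W(\theta)/\eps|\dd\theta=\log\lambda+2\pi k\eta>0 .
\]
This proves \eqref{e:LE} for a dense set of $\eta>0$. The function $\eta\mapsto L_{\eta}^{v}(0)$ is
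even and convex on $\R$, hence continuous, so \eqref{e:LE} holds for all $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{t:quant}}

\subsection{Factorization of the operator}

Let $\eps=-1/\lambda$ and $v=\lambda V$ be as in Corollary~\ref{c:LE}. Define covariant families
$K_{\theta}=\lambda^{-1}H_{v,\theta}$ and $D_{\theta}$ by
\[
  (K_{\theta}\varphi)_{n}=V(\theta+n\alpha)\varphi_{n}-\eps(\varphi_{n+1}+\varphi_{n-1}),\qquad
  (D_{\theta}\varphi)_{n}=W(\theta+n\alpha)\varphi_{n}.
\]
The square-root argument in the next proof is taken from Palais's proof of the Morse lemma
\cite{Pa}.

\begin{proposition}\label{p:fact}
For all sufficiently large $\lambda$, there is a covariant family $Q$ such that $K=Q^{*}DQ$ and
$\|Q-I\|\leqslant C\lambda^{-1}$.
\end{proposition}

\begin{proof}
Each $r_{n}$ is a trigonometric polynomial of degree at most $2k$, and $r_{n}\equiv0$ by
Proposition~\ref{p:main}. As noted in Section~\ref{s:jets}, it follows that $r_{n}=Ww_{n}$ for a
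trigonometric polynomial $w_{n}$ of degree at most $k$. Here $w_{0}=1$. Multiplication by $W$ is
injective on the finite-dimensional space of such polynomials, so
$\|w_{n}\|_{C^{0}}\leqslant C\|r_{n}\|_{C^{0}}$. The definition of $r_{n}$ and \eqref{e:u} then give
\begin{equation}\label{e:small}
  \sum_{n\ne0}\bigl(\|u_{n}\|_{C^{0}}+\|w_{n}\|_{C^{0}}\bigr)\leqslant C\lambda^{-1}.
\end{equation}
Define covariant families $B$ and $R$ by their matrix entries
\[
  B_{\theta}(m+n,m)=u_{n}(\theta+m\alpha),\qquad R_{\theta}(m+n,m)=w_{n}(\theta+m\alpha).
\]
Summing over the diagonals and using \eqref{e:small}, we get
$\|B-I\|+\|R-I\|\leqslant C\lambda^{-1}$. The $(m+n,m)$ entries of $K_{\theta}B_{\theta}$ and of
$R_{\theta}D_{\theta}$ both equal $r_{n}(\theta+m\alpha)$. Hence
\[
  KB=RD .
\]

Put $X=B^{*}R$, so that $\|X-I\|\leqslant C\lambda^{-1}$. Since $XD=B^{*}KB$ is self-adjoint, we
have $XD=DX^{*}$, and thus $(X-I)^{j}D=D(X^{*}-I)^{j}$ for every $j\geqslant0$. For large $\lambda$,
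the series
\[
  Y=\sum_{j=0}^{\infty}\binom{1/2}{j}(X-I)^{j}
\]
converges in norm, with $Y^{2}=X$ and $\|Y-I\|\leqslant C\lambda^{-1}$. Its coefficients are real,
so $YD=DY^{*}$. Consequently $B^{*}KB=Y^{2}D=YDY^{*}$, and we take $Q=Y^{*}B^{-1}$, where $B^{-1}$
is given by the Neumann series.
\end{proof}

\subsection{The spectral edge and IDS estimates}

\begin{proof}[Proof of Theorem~\ref{t:quant}]
By \eqref{e:u} and \eqref{e:V}, the polynomial $V$ is real and even, $\deg(V-W)<k$, and
$\|V-W\|_{C^{0}}\leqslant C\lambda^{-2}$. Formula \eqref{e:LE} is Corollary~\ref{c:LE}.

For large $\lambda$, the family $Q$ of Proposition~\ref{p:fact} has a covariant inverse, and
$\|Q^{\pm1}\|^{2}\leqslant\sigma=1+C\lambda^{-1}$. Since $D\geqslant0$, we have $K\geqslant0$.
Apply Lemma~\ref{l:minmax} to $K=Q^{*}DQ$ and to $D=(Q^{-1})^{*}KQ^{-1}$. This gives
\[
  N(D;E/\sigma)\leqslant N(K;E)\leqslant N(D;\sigma E),\qquad E\geqslant0,
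\]
which is \eqref{e:IDS}, because $N(D;E)=\bar N(E)$ and $N(K;E)=N_{v}(\lambda E)$. Finally,
$K\geqslant0$ implies $\Sigma_{v}\subset[0,\infty)$, while \eqref{e:IDS} implies $N_{v}(r)>0$ for
every $r>0$. Hence $\min\Sigma_{v}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\lambda\geqslant\lambda_{0}$ and take $v=\lambda V$ from Theorem~\ref{t:quant}. It is real and
even, its degree is exactly $k$, and $E_{0}=0$. By \eqref{e:LE}, $L_{0}^{v}(0)=\log\lambda>0$ and
$\omega^{v}(0)=k$. For $r>0$ we have $N_{v}(-r)=0$, so \eqref{e:Nbar} and \eqref{e:IDS} give
\[
  C^{-1}(r/\lambda)^{1/(2k)}\leqslant N_{v}(r)-N_{v}(-r)\leqslant C(r/\lambda)^{1/(2k)},
  \qquad 0<r\leqslant\lambda .
\]
Taking logarithms and letting $r\downarrow0$, we conclude that
$d^{-}(N_{v},0)=d^{+}(N_{v},0)=1/(2k)$.
\end{proof}

\section*{Declaration of AI use}
The argument and the text of this paper were produced by an AI system.

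\end{document}
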